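\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Exponentially many semi-classical solutions]{Exponentially many semi-classical solutions for fractional Schr\"odinger equations with vanishing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count positive solutions of
\[
\e^{2s}(-\Delta)^su+Vu=u^p,\quad x\in\R^N,
\]
where $N\ge2$, $0<s\le1$ and $p>1$ is subcritical. We prove that, for some $\kappa>0$ and all small $\e$, at least $\exp(\e^{-\kappa})$ of them concentrate at any given nondegenerate critical point of $V$ at which $V>0$ and the Morse index is at least two. No symmetry is assumed. If $p>N/(N-2s)$, the potential may vanish at infinity at any rate or have compact support. The peaks lie near nested convex curves, and every nonempty subfamily of these curves carries a solution.
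\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the number of positive solutions of
\begin{equation}\label{eq}
\e^{2s}(-\Delta)^su+Vu=u^p,\quad x\in\R^N,
\end{equation}
where $N\ge2$, $0<s\le1$, $p>1$, $(N-2s)p<N+2s$, and $\e>0$ is small. Its solutions give standing waves of the nonlinear version of Laskin's fractional Schr\"odinger equation \cite{La}.

For $s=1$, solutions with one peak near a critical point of $V$ go back to Floer and Weinstein \cite{FW}; see also \cite{DF}. Cingolani and Lazzo \cite{CL} bounded the number of solutions from below by the category of the set of minima of $V$. Kang and Wei \cite{KW} found clusters with any fixed number of peaks at a local maximum, so the number of solutions is unbounded as $\e\to0$. For the related Neumann problem, Lin, Ni and Wei \cite{LNW} let the number of peaks grow as $\e\to0$, and Ao, Wei and Zeng \cite{AWZ} reached the order $\e^{-N}$. These cluster constructions give one solution for each admissible number of peaks, so the resulting counts are at most polynomial in $1/\e$.

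For $0<s<1$, Frank, Lenzmann and Silvestre \cite{FLS} proved that the ground state of the autonomous equation is unique and nondegenerate. D\'avila, del Pino and Wei \cite{DDW} used this to construct solutions with a fixed number of peaks. Multiplicity of one-peak solutions is studied in \cite{Ch}, and local uniqueness of multi-peak solutions in \cite{DFGX}. Potentials vanishing at infinity were treated by An, Peng and Xie \cite{APX}, who found a solution concentrating at a local minimum when $p>N/(N-2s)$ and $\liminf_{|x|\to\infty}|x|^{2s}V>0$. The condition at infinity was removed in \cite{ADP}. Deng, Peng and Yang \cite{DPY} showed that there is no positive solution if $p<N/(N-2s)$ and $V=o(|x|^{-2s})$.

We show that the number of solutions grows faster than every power of $1/\e$. To our knowledge this is new for every $s\in(0,1]$. We work in the space
\[
H^s_V=\Big\{u\in L^{p+1}(\R^N):\ (-\Delta)^{s/2}u\in L^2(\R^N),\ \int_{\R^N}Vu^2<\infty\Big\}
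\]
and make the following assumptions on the bounded function $V\in C(\R^N;[0,\infty))$.

\smallskip
$(V_1)$ Either $(N-2s)p>N$, or $\inf V>0$.

$(V_2)$ $V$ is $C^3$ near a point $x_0$ with $V(x_0)>0$ and $\nabla V(x_0)=0$. The matrix $\nabla^2V(x_0)$ is invertible and has at least two negative eigenvalues, counted with multiplicity.
\smallskip

Let $Q_0$ be the positive radial ground state of $(-\Delta)^su+V(x_0)u=u^p$.

\begin{theorem}\label{th1}
Let $0<s<1$ and assume $(V_1)$, $(V_2)$. There is $\kappa>0$, depending only on $N,s,p$, such that for all sufficiently small $\e$ equation \eqref{eq} has at least
\[
\exp(\e^{-\kappa})
\]
positive solutions in $H^s_V$, no two of which differ by a rigid motion. Each of them has finitely many peaks $x_i$, and as $\e\to0$, uniformly over these solutions,
\[
\max_i|x_i-x_0|\to0,\qquad \Big\|u-\sum_iQ_0\Big(\frac{\cdot-x_i}{\e}\Big)\Big\|_{L^\infty(\R^N)}\to0 .
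\]
\end{theorem}

\begin{theorem}\label{th2}
The conclusion of Theorem \ref{th1} also holds for $s=1$.
\end{theorem}

\begin{remark}
A nonzero potential $V\ge0$ that vanishes at infinity attains a positive maximum. If $V$ is $C^3$ and this maximum is nondegenerate, then $(V_2)$ holds. Our exponent $\kappa$ is small, and we do not determine the true order of growth.
\end{remark}

\begin{remark}
Put $\alpha=N+2s$ and $\Lambda=-\nabla^2V(x_0)$. For $s<1$ the rescaled peaks are governed by the energy
\begin{equation}\label{W}
\cW(y)=\frac12\sum_i\Lambda y_i\cdot y_i+\frac1\alpha\sum_{i<j}|y_i-y_j|^{-\alpha}.
\end{equation}
If $\Lambda e=\lambda e$ with $\lambda<0$, then every critical configuration lies in $e^\perp$, as one sees by looking at the particles with extreme values of $y_i\cdot e$. So if $x_0$ has Morse index zero, there are no critical clusters. If the index is one, they are collinear, and by strict convexity there is one for each number of particles. This explains the index condition in $(V_2)$.
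\end{remark}

\begin{remark}
We show that the particles can form a self-supporting convex ring, however anisotropic $\Lambda$ is, and that this ring is nondegenerate. Rings with different numbers of particles are nested and interact weakly. Each ring can therefore be kept or omitted independently of the others.

Rings of peaks were introduced for radial potentials by Wei and Yan \cite{WY}. Nearly circular rings without symmetry, and the continuum limit of the equations for their peaks, appear in del Pino, Wei and Yao \cite{DWY}; see \cite{HLWW} for higher dimensions. Nested regular polygons are familiar central configurations \cite{MS}. Our reduction follows the scheme of \cite{DDW}, and the topological step is the isolating block argument of \cite{CZ}. The main new point is Proposition \ref{nondeg}, which replaces the Fourier analysis available for circles.
\end{remark}

Section 2 treats the limiting problem for one ring. Section 3 constructs stable critical points of \eqref{W}. Theorem \ref{th1} is proved in Section 4 and Theorem \ref{th2} in Section 5. Throughout, $\langle x\rangle=(1+|x|^2)^{1/2}$.

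\section{The limiting problem}

After a translation, a rotation and a scaling we may assume that $x_0=0$, $V(0)=1$, and
\[
\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N),\qquad \lambda_1\ge\dots\ge\lambda_N,\quad\lambda_2>0,\quad\lambda_j\ne0 .
\]
Fix $0<\gamma\le1$. A closed chain of many particles will be described by the system
\begin{equation}\label{ode}
\dot x=|w|^{\gamma-2}w,\qquad \dot w=-\Lambda x .
\end{equation}
We identify $\R^2$ with the plane of the first two coordinates and put $\iota=\operatorname{diag}(-1,1)$.

\subsection{A convex loop}

\begin{lemma}\label{loop}
System \eqref{ode} has a smooth $2\pi$-periodic solution in $\R^2$ such that $w$ never vanishes,
\[
w(-t)=\iota w(t),\qquad w(\pi-t)=-\iota w(t),\qquad w_1,\ w_2,\ \dot w_1,\ -\dot w_2>0\ \text{ on }(0,\pi/2).
\]
The map $x$ embeds $\R/2\pi\mathbb Z$ as a strictly convex curve, symmetric in both axes. If $\lambda_1=\lambda_2$, this curve is a circle.
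\end{lemma}

\begin{proof}
If $\lambda_1=\lambda_2$, take $w=\lambda_1^{1/(2-\gamma)}(\sin t,\cos t)$. Otherwise minimize
\[
I(w)=\int_0^{\pi/2}\Big(\frac{\dot w_1^2}{2\lambda_1}+\frac{\dot w_2^2}{2\lambda_2}-\frac{|w|^\gamma}{\gamma}\Big)dt
\]
over $w\in H^1$ with $w_1(0)=w_2(\pi/2)=0$. Since $\gamma<2$, the infimum is negative and attained. Replace $w_1$ by $\int_0^t|\dot w_1|$ and $w_2$ by $\int_t^{\pi/2}|\dot w_2|$, and then both by their least concave majorants. This does not increase $I$. So we may assume that $w_1,w_2$ are nonnegative, monotone and concave.

Suppose that $w_2\equiv0$. Then $w_1\ge ct$ and $-\ddot w_1=\lambda_1w_1^{\gamma-1}\in L^1$, so $w_1\le Ct$ and $\int w_1^{\gamma-2}\cos^2t=\infty$. By Fatou's lemma,
\[
a^{-2}\big(I(w_1,a\cos t)-I(w_1,0)\big)\to-\infty\quad\text{as }a\to0,
\]
which contradicts minimality. In the same way $w_1\not\equiv0$. Hence $w\ne0$ on $[0,\pi/2]$, and $w$ solves $\ddot w=-|w|^{\gamma-2}\Lambda w$ with $\dot w_1(\pi/2)=\dot w_2(0)=0$. The stated signs follow.

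Extend $w$ by reflection and put $x=-\Lambda^{-1}\dot w$. The tangent of $x$ has the direction of $w$. This direction turns strictly monotonically, by $\pi/2$ in each quarter period, so the curve is simple and strictly convex.
\end{proof}

Let $\mathcal G$ be the identity component of the group of orthogonal matrices commuting with $\Lambda$. The set
\[
\cM=\{gx(\cdot+t_0):\ g\in\mathcal G,\ t_0\in\R\}
\]
is a closed connected manifold of solutions. There is a Lipschitz, positively $1$-homogeneous function $\Theta$ on $\R^N$ such that
\begin{equation}\label{gauge}
\Theta(z(t))=1\qquad\text{for all }z\in\cM,\ t\in\R .
\end{equation}
If $\lambda_1=\lambda_2$, take a multiple of $|y|$. Otherwise take $\Theta_0(y_1,|Py|)$, where $\Theta_0$ is the norm on $\R^2$ whose unit circle is the curve $x$, and $P$ is the orthogonal projection onto the eigenspace of $\lambda_2$.

\subsection{Nondegeneracy}

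Put $b=|w|^{\gamma-2}$, $\tau=w/|w|$ and $A=b(I-(2-\gamma)\tau\otimes\tau)$. The linearization of \eqref{ode} is
\begin{equation}\label{lin}
\dot\eta=Aq,\qquad\dot q=-\Lambda\eta .
\end{equation}
Its planar $2\pi$-periodic solutions are preserved by the commuting involutions
\[
T_0(\eta,q)(t)=(-\iota\eta,\iota q)(-t),\qquad T_1(\eta,q)(t)=(\iota\eta,-\iota q)(\pi-t).
\]

\begin{proposition}\label{nondeg}
The $2\pi$-periodic solutions of \eqref{lin} are exactly the pairs
\[
(c\dot x+Sx,\ c\dot w+Sw),\qquad c\in\R,\quad S^T=-S,\quad S\Lambda=\Lambda S .
\]
No nonzero planar solution is fixed by both $T_0$ and $T_1$.
\end{proposition}

\begin{proof}
The components with $j\ge3$ decouple and satisfy $-(b^{-1}\dot\eta_j)^{\displaystyle\cdot}=\lambda_j\eta_j$. The functions $x_1,x_2$ are independent eigenfunctions of this periodic Sturm--Liouville problem, with eigenvalues $\lambda_1,\lambda_2$, and each has exactly two zeros in a period. By the oscillation theorem \cite[Ch.~8, Theorem 3.1]{CoL}, its first three eigenvalues are $0<\lambda_2\le\lambda_1$, and all the others exceed $\lambda_1$. As $0\ne\lambda_j\le\lambda_2$, a nonzero $\eta_j$ occurs only if $\lambda_j=\lambda_2$. In that case it is a multiple of $x_2$, or a combination of $x_1,x_2$ if $\lambda_1=\lambda_2$. These solutions have the form $Sx$.

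Now let $(\eta,q)$ be planar. We may assume that it is an eigenvector of both involutions.

\textsf{Case 1: both eigenvalues are $1$.} Then $q_j$ satisfies the same boundary conditions on $[0,\pi/2]$ as $w_j$. Multiply $\Lambda^{-1}\ddot q+Aq=0$ by $q$ and use $\ddot w_j=-\lambda_jbw_j$. We obtain
\[
\sum_{j=1}^2\frac1{\lambda_j}\int_0^{\pi/2}w_j^2\Big|\frac d{dt}\frac{q_j}{w_j}\Big|^2+(2-\gamma)\int_0^{\pi/2}b\,(\tau\cdot q)^2=0 .
\]
Thus $q_j=c_jw_j$ and $c_1w_1^2+c_2w_2^2=0$. Hence $q=0$ and $\eta=0$.

\textsf{Case 2: at least one eigenvalue is $-1$.} The linearized energy $b\,w\cdot q-\dot w\cdot\eta$ is constant in $t$ and invariant under $T_0,T_1$. So it vanishes. Write $u\times v=u_1v_2-u_2v_1$ and put $\zeta=w\times\eta$. We use $(bw)^{\displaystyle\cdot}=A\dot w$, $\operatorname{tr}A=\gamma b$, and the identity $Bu\times v+u\times Bv=(\operatorname{tr}B)\,u\times v$ for $2\times2$ matrices. They give
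\[
\dot\zeta=\dot w\times\eta+b\,w\times q,\qquad \ddot\zeta=-(\lambda_1+\lambda_2)b\,\zeta+\gamma b\,\dot w\times q .
\]
In complex notation, the first identity and the vanishing of the energy read
\begin{equation}\label{cx}
b\,\bar wq=\dot w\bar\eta+i\dot\zeta .
\end{equation}
Multiplying by $w\overline{\dot w}$ and taking imaginary parts, we find $b|w|^2\,\dot w\times q=(w\cdot\dot w)\dot\zeta-|\dot w|^2\zeta$. Therefore
\[
\cH\zeta:=\ddot\zeta-\gamma\frac{w\cdot\dot w}{|w|^2}\dot\zeta+\Big((\lambda_1+\lambda_2)b+\gamma\frac{|\dot w|^2}{|w|^2}\Big)\zeta=0 .
\]
The operator $\cH$ is formally symmetric with respect to $|w|^{-\gamma}dt$. Put $J=w_2\dot w_1-w_1\dot w_2>0$. On $(0,\pi/2)$ a direct computation gives
\begin{gather*}
\cH(w_1w_2)=(2-\gamma)\dot w_1\dot w_2<0,\\
\cH w_1=\lambda_2bw_1-\gamma\frac{J\dot w_2}{|w|^2}>0,\qquad \cH w_2=\lambda_1bw_2+\gamma\frac{J\dot w_1}{|w|^2}>0 .
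\end{gather*}

The involutions act on $\zeta$ by $t\mapsto-t$ and $t\mapsto\pi-t$. So $\zeta$ vanishes at one end of $[0,\pi/2]$, and at the other end either $\zeta$ or $\dot\zeta$ vanishes. Suppose that $\zeta\not\equiv0$. It cannot have two zeros in $[0,\pi/2]$, because Green's formula between consecutive zeros would contradict $\cH(w_1w_2)<0$. So $\zeta$ has one sign, and it satisfies the boundary conditions of $w_j$ for $j=1$ or $j=2$. Then $\int_0^{\pi/2}|w|^{-\gamma}\zeta\,\cH w_j=0$, which is impossible.

Hence $\zeta\equiv0$, that is, $\eta=f\dot x$ for a scalar function $f$. By \eqref{cx}, $q=f\dot w$. Finally, $\dot q=-\Lambda\eta$ gives $\dot f\dot w=0$, so $f$ is constant.
\end{proof}

\section{Nested rings of particles}

In this section $0<s<1$, $\alpha=N+2s>2$ and $\gamma=\alpha/(\alpha+1)$. Put
\[
\Phi(v)=\frac v{|v|^{\alpha+2}},\qquad B(v)=-D\Phi(v)=|v|^{-\alpha-2}\Big((\alpha+2)\frac{v\otimes v}{|v|^2}-I\Big).
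\]
The first equation in \eqref{ode} says that $w=\Phi(\dot x)$. By Proposition \ref{nondeg}, for each $z\in\cM$ the kernel of the form
\begin{equation}\label{form}
\int_0^{2\pi}\big(\Lambda\eta\cdot\psi+B(\dot z)\dot\eta\cdot\dot\psi\big)\,dt
\end{equation}
on periodic $H^1$ functions is the tangent space $T_z\cM$.

\subsection{One ring}

Let $n$ be odd and $h=2\pi/n$. For $\eta\in H_n=(\R^N)^{\mathbb Z/n\mathbb Z}$ put
\[
D_m\eta_i=\frac{\eta_{i+m}-\eta_i}{mh},\qquad\|\eta\|^2=h\sum_i\big(|\eta_i|^2+|D_1\eta_i|^2\big).
\]
Since $D_m\eta$ is an average of shifts of $D_1\eta$, we have
\begin{equation}\label{sob}
h\sum_i|D_m\eta_i|^2\le\|\eta\|^2,\qquad|D_m\eta_i|\le h^{-1/2}\|\eta\|,\qquad|\eta_i|\le C\|\eta\| .
\end{equation}
A periodic function $z$ is identified with its samples $z_i=z(ih)$. Let $S_\alpha=\sum_{m\ge1}m^{-\alpha}$, $\pi_m=m^{-\alpha}/S_\alpha$ and $R_n=(S_\alpha h^{-\alpha})^{1/(\alpha+2)}$. Then, for $y\in H_n$,
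\[
\cW(R_ny)=\frac{R_n^2}hW_n(y),\qquad W_n(y)=h\sum_i\Big(\frac12\Lambda y_i\cdot y_i+\frac1\alpha\sum_{1\le m<n/2}\pi_m|D_my_i|^{-\alpha}\Big).
\]
For $z\in\cM$, let $E_z$ be the space of all $\eta\in H_n$ with $\sum_i\eta_i\cdot v_i=0$ for every $v\in T_z\cM$.

\begin{lemma}\label{ring}
There are $c,C>0$ such that for all large odd $n$ and all $z\in\cM$:
\begin{itemize}
\item[(i)] $|W_n'(z)\psi|\le Ch\|\psi\|$;
\item[(ii)] $|W_n'(z+\eta)\psi-W_n'(z)\psi-W_n''(z)[\eta,\psi]|\le Ch^{-1/2}\|\eta\|^2\|\psi\|$ if $\|\eta\|\le ch^{1/2}$;
\item[(iii)] the restriction of $W_n''(z)$ to $E_z$ has no eigenvalue in $(-c,c)$ with respect to $\|\cdot\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $z$ is an embedding, $c\le|D_mz_i|\le C$ for $1\le m<n/2$. Thus (ii) follows from \eqref{sob} and Taylor's formula. Next,
\[
W_n'(z)\psi=h\sum_i\Big(\Lambda z_i\cdot\psi_i-\sum_m\pi_m\Phi(D_mz_i)\cdot D_m\psi_i\Big).
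\]
With $w=\Phi(\dot z)$ we have $\Phi(D_mz_i)=w_i+O(mh)$ and $(w_i-w_{i-m})/(mh)=-\Lambda z_i+O(mh)$. Moreover $\sum m\pi_m<\infty$ and $\sum_{m<n/2}\pi_m=1+O(h)$. Summation by parts gives (i).

Suppose that (iii) fails along a sequence $n\to\infty$, with $z^n\to z$ and unit eigenvectors $\eta^n\in E_{z^n}$ whose eigenvalues tend to $0$. Along a subsequence, the piecewise linear interpolants of $\eta^n$ converge uniformly, and weakly in $H^1$, to a function $\eta$ which is $L^2$-orthogonal to $T_z\cM$. If $\psi^n\to\psi$ in $C^2$, then $W_n''(z^n)[\eta^n,\psi^n]$ converges to \eqref{form}. This limit is zero for $\psi\in T_z\cM$. Every bounded sequence $\psi^n\in H_n$ is the sum of bounded sequences in $E_{z^n}$ and in $T_{z^n}\cM$. It follows that
\begin{equation}\label{small}
W_n''(z^n)[\eta^n,\psi^n]\to0\qquad\text{whenever }\sup_n\|\psi^n\|<\infty .
\end{equation}
Taking smooth $\psi$ shows that $\eta\in T_z\cM$, so $\eta=0$.

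Now let $\Sigma=2\dot z\otimes\dot z/|\dot z|^2-I$ and $\psi^n_i=\Sigma_i\eta^n_i$. Then $D_m\psi_i^n=\Sigma_iD_m\eta_i^n+o(1)$ uniformly in $i$ and $m$. Also $B(D_mz^n_i)=B(\dot z_i)+O(mh)+o(1)$, and $\Sigma B(\dot z)\ge cI$. Therefore
\[
W_n''(z^n)[\eta^n,\psi^n]\ge c\pi_1h\sum_i|D_1\eta_i^n|^2-o(1)=c\pi_1-o(1),
\]
which contradicts \eqref{small}.
\end{proof}

\subsection{Many rings}

For a large integer $k$ put
\[
\beta=\frac1{4\alpha+12},\qquad M=\lfloor k^\beta\rfloor,\qquad R=k^{\alpha/(\alpha+2)} .
\]
Fix a set of $M$ odd integers in $[k,2k]$ with mutual distances at least $k/(2M)$. For distinct elements $n,n'$ of this set, $R_n\asymp R$ and $|R_n-R_{n'}|\ge cR/M$. Let $\cA$ be any nonempty subset of it, and let $\nu=\sum_{n\in\cA}n\le k^2$. Put
\[
\mathcal O=\{y\in(\R^N)^\nu:\ |y_i|<C_0R,\ \ |y_i-y_j|>R/(C_0k)\ \text{for }i\ne j\},
\]
where $C_0$ is a large constant independent of $k$ and $\cA$.

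\begin{proposition}\label{many}
The following holds for all large $k$ and every $\cA$. If $\widetilde{\cW}\in C^1(\mathcal O)$ and $|\nabla_{y_i}\widetilde{\cW}-\nabla_{y_i}\cW|\le R/k$ for all $i$, then $\widetilde{\cW}$ has a critical point of the form
\begin{equation}\label{conf}
y^n_i=R_n(z^n_i+\eta^n_i),\qquad n\in\cA,\quad i\in\mathbb Z/n\mathbb Z,
\end{equation}
with $z^n\in\cM$ and $\|\eta^n\|\le2k^{-3/4}$.
\end{proposition}

\begin{proof}
Consider the vector bundle over $\cM^{\cA}$ with fibres $\bigoplus_{n\in\cA}E_{z^n}$ and norm $\|\eta\|^2=\sum_n\|\eta^n\|^2$. By Lemma \ref{ring}(iii) it splits smoothly and orthogonally as $E^+\oplus E^-$, according to the signs of the eigenvalues of the forms $W_n''(z^n)$. Let $r=k^{-3/4}$ and
\[
\cB=\{(z,\eta):\ \|\eta^+\|\le r,\ \|\eta^-\|\le r\}.
\]
Formula \eqref{conf} maps $\cB$ into $\mathcal O$. Indeed, by \eqref{sob}, points on one ring are at least $cR/k$ apart. By \eqref{gauge} and $r\ll1/M$, points on different rings are at least $cR/M$ apart.

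This map is a local diffeomorphism. To see this, suppose that a variation satisfies $\delta z^n+\delta\eta^n=0$ for each $n$. Differentiating the constraint $\eta^n\in E_{z^n}$ gives $h\sum_i\delta z^n_i\cdot v_i=O(r|\delta z^n|\,|v|)$ for all $v\in T_{z^n}\cM$. Taking $v=\delta z^n$ yields $\delta z^n=0$. So it suffices to find a critical point of the pull-back $f$ of $\widetilde{\cW}$.

The force exerted on a particle by the other rings, together with the perturbation, is at most
\[
CkM(M/R)^{\alpha+1}+R/k\le CRM^{\alpha+2}/k,
\]
because $R^{\alpha+2}=k^\alpha\ge k^2$. Let $X_0$ be the vertical vector field $\eta^+-\eta^-$. By Lemma \ref{ring},
\[
\frac{df(X_0)}{R^2k}\ge c\|\eta\|^2-Ck^{1/2}\|\eta\|^3-CM^{\alpha+5/2}k^{-1}\|\eta\| .
\]
On $\partial\cB$ we have $r\le\|\eta\|\le2r$. Since $\beta(\alpha+5/2)<1/4$, the right side is positive there for large $k$.

Suppose that $f$ has no critical point in $\cB$. A partition of unity gives a smooth vector field $X$ which equals $X_0$ near $\partial\cB$ and satisfies $df(X)>0$ on $\cB$. Every trajectory of $X$ leaves the compact set $\cB$ in bounded time. It leaves transversally through $\cB^+=\cB\cap\{\|\eta^+\|=r\}$, so the exit time is continuous. Hence $\cB^+$ is a deformation retract of $\cB$. But by the Thom isomorphism, $H_*(\cB,\cB^+;\mathbb Z_2)$ is a shifted copy of $H_*(\cM^\cA;\mathbb Z_2)\ne0$. This is a contradiction.
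\end{proof}

\section{Back to the original problem}

Let $0<s<1$ and $V_\e(x)=V(\e x)$. After rescaling, \eqref{eq} becomes
\begin{equation}\label{res}
(-\Delta)^su+V_\e u=u^p .
\end{equation}
From now on $\delta$ denotes positive constants depending only on $N,s,p$.

\subsection{The ground state}

Write $Q=Q_0$. By \cite[Proposition 3.1 and Theorem 3]{FLS}, $Q$ is smooth and radially decreasing, $Q\asymp\langle x\rangle^{-\alpha}$, and the kernel of $(-\Delta)^s+1-pQ^{p-1}$ in $L^2$ is spanned by $\partial_1Q,\dots,\partial_NQ$. The kernel $K$ of $((-\Delta)^s+1)^{-1}$ is positive, with $\int K=1$ and $K\le C|x|^{-\alpha}$. By Schauder estimates, $\nabla Q$ is bounded and uniformly continuous.

\begin{lemma}\label{decay}
There is $a>0$ such that $\nabla Q(x)=-a\Phi(x)+O(|x|^{-\alpha-1-\delta})$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $Y$ be the Green function of $1-\Delta$. The Stieltjes representation of $(1+z^s)^{-1}$ gives
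\[
K(x)=\frac{\sin\pi s}\pi\int_0^\infty\frac{t^s}{1+2t^s\cos\pi s+t^{2s}}\,t^{N/2-1}Y(\sqrt t\,x)\,dt .
\]
The fraction under the integral is $t^s+O(t^{2s})$, so $\nabla K=-c\Phi+O(|x|^{-\alpha-1-2s})$ with $c>0$. Let $\chi$ be a cutoff at scale $|x|$, equal to $1$ on $B_{|x|/4}$ and supported in $B_{|x|/2}$. Then
\[
\nabla Q(x)=\big(\nabla K*(\chi Q^p)\big)(x)+\big(K*\nabla((1-\chi)Q^p)\big)(x).
\]
The first term is $-c\Phi(x)\int Q^p+O(|x|^{-\alpha-1-\delta})$. The second is at most
\[
C|x|^{-(p-1)\alpha}\Big(|x|^{-\alpha-1}+\sup_{|y|\ge|x|/4}|\nabla Q(y)|\Big).
\]
Finitely many iterations give $|\nabla Q|\le C\langle x\rangle^{-\alpha-1}$, and the claim follows.
\end{proof}

\subsection{The reduction}

Let $\theta>0$ be small, depending only on $N,s,p$, and put
\[
\ell=\e^{-2/(\alpha+2)},\qquad\rho=\ell^{1+\theta},\qquad D=\ell^{1-\theta}.
\]
Note that $\e^2\ell^2=\ell^{-\alpha}$ and $\e^{-1}\ge\ell^2$. For $\nu\le\ell^\theta$ let
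\[
\Omega=\{\xi\in(\R^N)^\nu:\ |\xi_i|<\rho,\ \ |\xi_i-\xi_j|>D\ \text{for }i\ne j\}.
\]
We write $f\lesssim g$ if $|f|\le C\ell^{C'\theta}g$, where $C'$ depends only on $N,s,p$, and $C$ is independent of $\e,\nu,\xi$. Put $Q_i=Q(\cdot-\xi_i)$, $U=\sum Q_i$ and $B_i=B_{D/2}(\xi_i)$. Fix a nonzero radial function $0\le\chi\in C_c^\infty$ and let $Z_{il}=(\chi\,\partial_lQ)(\cdot-\xi_i)$.

We next choose a weight. If $(N-2s)p>N$, take $\mu<N-2s$ with $\mu(p-1)>2s$ and $\mu(p+1)>N$. Let $\omega_0\asymp\langle x\rangle^{-\mu}$ be the Riesz potential that solves $(-\Delta)^s\omega_0=\langle x\rangle^{-\mu-2s}$. Otherwise $\inf V>0$; then take $\mu=N$ and $\omega_0=\langle x\rangle^{-N}$, so that $|(-\Delta)^s\omega_0|\le C\omega_0$. In both cases define $\omega$ and $\sigma$ by
\[
\omega(x)=\omega_0(x/\rho),\qquad ((-\Delta)^s+V_\e)\omega=\sigma\omega .
\]
Then $\sigma\le C$. In the second case $\sigma\ge c$ everywhere. In the first case, for some $r_0>0$, we have $\sigma\ge c$ if $|x|\le r_0/\e$ and $\sigma\ge c|x|^{-2s}$ if $|x|\ge r_0/\e$. We use the norms
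\[
\|\phi\|_\omega=\sup\frac{|\phi|}\omega,\qquad\|f\|_*=\sup\frac{|f|}{\sigma\omega}.
\]
The decay of $Q$ gives
\begin{equation}\label{U}
U-\max_iQ_i\lesssim\ell^{-\alpha}\omega\ \text{ in }\R^N,\qquad U\lesssim\ell^{-\alpha}\omega\ \text{ outside }\bigcup B_i .
\end{equation}
Also,
\begin{equation}\label{S}
f\lesssim\ell^{-\alpha}\omega\quad\text{implies}\quad|f|^{p-1}\le o(1)\,\sigma .
\end{equation}
This is clear where $\sigma\ge c$. Elsewhere $f\lesssim\ell^{\mu-\alpha}|x|^{-\mu}$, and $\mu(p-1)>2s$. In particular, $U^{p-1}\le C\sigma$. Moreover, for a fixed $R_0$ and small $\e$, we have $pU^{p-1}\le\sigma/2$ outside $\bigcup B_{R_0}(\xi_i)$.

Let $G=\lim_{t\downarrow0}((-\Delta)^s+V_\e+t)^{-1}$. This operator is symmetric and positivity preserving, and $\|Gf\|_\omega\le\|f\|_*$ by comparison with $\omega$. By the maximum principle, $Gf$ is the only solution of $((-\Delta)^s+V_\e)\phi=f$ that vanishes at infinity.

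\begin{lemma}\label{linear}
Let $\e$ be small, $\xi\in\Omega$ and $\|f\|_*<\infty$. There is a unique pair $(\phi,c)$ with $\|\phi\|_\omega<\infty$ and
\[
\phi=G\Big(pU^{p-1}\phi+f+\sum c_{il}Z_{il}\Big),\qquad\int\phi Z_{il}=0\ \text{ for all }i,l .
\]
It satisfies $\|\phi\|_\omega+\max|c_{il}|\le C\|f\|_*$, with $C$ independent of $\e,\nu,\xi$.
\end{lemma}

\begin{proof}
By the choice of $R_0$, any solution satisfies
\[
\|\phi\|_\omega\le C\Big(\|f\|_*+\max_{i,l}|c_{il}|+\max_i\sup_{B_{R_0}(\xi_i)}|\phi|\Big).
\]
If the estimate fails, there is a sequence $\e\to0$ with $\|f\|_*\to0$ and $\|\phi\|_\omega+\max|c_{il}|=1$. Choose $i$ so that $\max_l|c_{il}|+\sup_{B_{R_0}(\xi_i)}|\phi|$ stays away from zero, and translate $\xi_i$ to the origin. Each $\phi$ is the convolution of $K$ with a uniformly bounded function. So a subsequence converges locally uniformly, and we obtain a nonzero pair $(\phi,c)$ with $\phi$ bounded and
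\[
\phi=K*\Big(pQ^{p-1}\phi+\sum_lc_l\chi\partial_lQ\Big),\qquad\int\phi\chi\,\partial_lQ=0 .
\]
Iterating this equation gives $|\phi|\le C\langle x\rangle^{-\alpha}$. Testing with $\partial_lQ$ gives $c=0$. Nondegeneracy then gives $\phi=0$, a contradiction.

For existence, note that $U^{p-1}/\sigma\to0$ at infinity, and that $G$ maps bounded sets of functions with a fixed compact support to equicontinuous families that are uniformly $o(\omega)$ at infinity. Hence $\phi\mapsto G(U^{p-1}\phi)$ is compact in $\|\cdot\|_\omega$, and the Fredholm alternative applies.
\end{proof}

\begin{proposition}\label{red}
For small $\e$ there are $F\in C^1(\Omega)$ and functions $u_\xi$ with $\|u_\xi-U\|_\omega\lesssim\ell^{-\alpha}$ such that:
\begin{itemize}
\item[(i)] if $\nabla F(\xi)=0$, then $u_\xi$ is a positive solution of \eqref{res} in $H^s_{V_\e}$;
\item[(ii)] with $a_1=a\int Q^p$ and $a_2=\frac12\int Q^2$, we have, uniformly in $\nu$ and $\xi$,
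\[
-\nabla_{\xi_i}F=a_2\e^2\Lambda\xi_i-a_1\sum_{j\ne i}\Phi(\xi_i-\xi_j)+O(\ell^{-\alpha-1-\delta}).
\]
\end{itemize}
\end{proposition}

\begin{proof}
\textsf{Step 1: the projected problem.} We look for $u=U+\phi$ with
\begin{equation}\label{proj}
u=Gg,\qquad g=u_+^p+\sum c_{il}Z_{il},\qquad\int\phi Z_{il}=0 .
\end{equation}
This is the problem in Lemma \ref{linear} with $f=\mathcal E+\mathcal N(\phi)$, where
\[
\mathcal E=(1-V_\e)U+U^p-\sum Q_i^p,\qquad\mathcal N(\phi)=(U+\phi)_+^p-U^p-pU^{p-1}\phi .
\]
We claim that $\|\mathcal E\|_*\lesssim\ell^{-\alpha}$. First,
\[
0\le U^p-\sum Q_i^p\le pU^{p-1}(U-\max_iQ_i)\lesssim\ell^{-\alpha}\sigma\omega .
\]
For $|x|\le2\rho$ we have $1-V_\e\lesssim\ell^{-\alpha}$. For $|x|\ge2\rho$ with $\sigma\ge c$ we use \eqref{U}. In the remaining region $|x|\ge r_0\ell^2$ and $\mu<N-2s$, so
\[
U/(\sigma\omega)\lesssim\ell^{-\mu}|x|^{\mu-N}\lesssim\ell^{\mu-2N}\le\ell^{-\alpha}.
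\]
This proves the claim.

For each $t>0$ we have $|\mathcal N'(\phi)|\le tU^{p-1}+C_t|\phi|^{p-1}$. By \eqref{S}, the Lipschitz constant of $\mathcal N$ from $\|\cdot\|_\omega$ to $\|\cdot\|_*$ is $o(1)$ on the ball $\|\phi\|_\omega\le C\|\mathcal E\|_*$. The contraction principle gives a solution $u=u_\xi$ of \eqref{proj} with
\begin{equation}\label{phi}
\|\phi\|_\omega+\max|c_{il}|\lesssim\ell^{-\alpha}.
\end{equation}
By the implicit function theorem, $(u,c)$ is $C^1$ in $\xi$ with respect to $\|\cdot\|_\omega$.

\textsf{Step 2: the variational structure.} Since $\omega\in L^{p+1}$, the function
\[
F(\xi)=\frac12\int gu-\frac1{p+1}\int u_+^{p+1}
\]
is $C^1$. The symmetry of $G$ gives $\partial_{\xi_{il}}F=\sum_{j,m}c_{jm}\int Z_{jm}\partial_{\xi_{il}}u$. Put $a_0=\int\chi(\partial_1Q)^2$. Differentiating the constraints in \eqref{proj} and using \eqref{phi}, we obtain
\begin{equation}\label{Fc}
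\partial_{\xi_{il}}F+a_0c_{il}\lesssim\ell^{-\alpha}\max|c_{jm}| .
\end{equation}
So $\nabla F=0$ implies $c=0$. In that case $u=G(u_+^p)>0$. The resolvents that define $G$ give approximations of $u$ whose quadratic energy is at most $\int u^{p+1}<\infty$. Thus $u\in H^s_{V_\e}$, and (i) follows.

\textsf{Step 3: the forces.} Fix $i$ and put $v=u-Q_i$ and $\cR=u_+^p-Q_i^p-pQ_i^{p-1}v$. Testing \eqref{proj} with $\nabla Q_i$ gives
\begin{equation}\label{force}
\sum_{j,m}c_{jm}\int Z_{jm}\nabla Q_i=\int(V_\e-1)u\nabla Q_i-\int\cR\,\nabla Q_i .
\end{equation}
By \eqref{phi} and \eqref{Fc}, the left side differs from $-\nabla_{\xi_i}F$ by a term $\lesssim\ell^{-2\alpha}$.

We have $V_\e-1=-\frac12\e^2\Lambda x\cdot x+O(\e^3|x|^3)$ in all of $\R^N$, and $\int|x|^3Q|\nabla Q|<\infty$. Hence
\[
\int(V_\e-1)Q_i\nabla Q_i-a_2\e^2\Lambda\xi_i\lesssim\e^3\ell^3=\ell^{-3\alpha/2}.
\]
Here $3\alpha/2>\alpha+1$. Next, $V_\e-1\lesssim\ell^{-\alpha}$ in all the balls $B_j$, and $v\lesssim\ell^{-\alpha}$ outside $\bigcup_{j\ne i}B_j$. Lemma \ref{decay} gives $\int_{\R^N\setminus B_i}|\nabla Q_i|\lesssim\ell^{-1-2s}$, and $\nabla Q_i\lesssim\ell^{-\alpha-1}$ outside $B_i$. Therefore
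\[
\int(V_\e-1)v\nabla Q_i\lesssim\ell^{-2\alpha}+\ell^{-\alpha-1-2s}.
\]

It remains to estimate the last integral in \eqref{force}. In $B_i$ we have $v\lesssim\ell^{-\alpha}\lesssim Q_i$, so $\cR\lesssim Q_i^{p-2}v^2$ and
\[
\int_{B_i}\cR\,\nabla Q_i\lesssim\ell^{-2\alpha}\int_{|x|<D}\langle x\rangle^{-1}\lesssim\ell^{-\alpha-1-2s}.
\]
Outside all the balls $\cR\lesssim\ell^{-p\alpha}$, and this region contributes $\lesssim\ell^{-p\alpha-1-2s}$. In $B_j$ with $j\ne i$,
\[
\cR-Q_j^p\lesssim\ell^{-\alpha}Q_j^{p-1}+\ell^{-(p-1)\alpha}Q_j .
\]
So this difference contributes $\lesssim\ell^{-\alpha-1}(\ell^{-2s}+\ell^{-(p-1)\alpha})$. Finally, Lemma \ref{decay} and $\int|x|^sQ^p<\infty$ give
\[
\int_{B_j}Q_j^p\nabla Q_i-a_1\Phi(\xi_i-\xi_j)\lesssim\ell^{-\alpha-1-\delta}.
\]
Each error gains a power of $\ell$ over $\ell^{-\alpha-1}$, and this power does not depend on $\theta$. Summing over $j$ and taking $\theta$ small proves (ii).
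\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Decrease $\theta$ so that $\theta\le\delta$. Put $k=\lfloor\ell^{\theta/2}\rfloor$ and $\ell_0=(a_1/a_2)^{1/(\alpha+2)}\ell$. For small $\e$ and every $\cA$ we have $\nu\le\ell^\theta$ and $\ell_0\mathcal O\subset\Omega$. By Proposition \ref{red}(ii), the function
\[
\widetilde{\cW}(y)=-a_1^{-1}\ell_0^\alpha F(\ell_0y)
\]
satisfies $|\nabla_{y_i}\widetilde{\cW}-\nabla_{y_i}\cW|\le C\ell^{-\delta}\le R/k$. Propositions \ref{many} and \ref{red} now give a positive solution $u_\cA$ for every $\cA$. It has the stated form, because $\e\rho\to0$ and $\|u_\cA-U\|_\infty\to0$.

The set $\{u_\cA>Q(0)/2\}$ contains all the points $\xi_i$ and lies within a bounded distance of them. So a rigid motion taking $u_\cA$ to $u_{\cA'}$ matches their peaks up to a bounded error. Join two peaks if their distance is less than $\ell_0R/\sqrt k$. Consecutive peaks on a ring are at most $C\ell_0R/k$ apart, while different rings are at least $c\ell_0R/M$ apart. Hence the connected components of this graph are the rings, and their cardinalities are the elements of $\cA$. It follows that $\cA=\cA'$.

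We have found $2^M-1$ solutions, no two of which differ by a rigid motion. Since $M=\lfloor k^\beta\rfloor$, the theorem holds with any $\kappa<\beta\theta/(\alpha+2)$. \qed

\section{The case $s=1$}

We now prove Theorem \ref{th2}. Only adjacent peaks interact to leading order, and the limiting problem is \eqref{ode} with $\gamma=1$. We use the classical facts that $Q$ is nondegenerate \cite{Kw} and that $|\nabla Q|\le CQ\le Ce^{-|x|}$. As before, $Y$ is the Green function of $1-\Delta$.

\subsection{The reduction}

Define $\Omega$ with $\nu\le\rho=\e^{-\theta}$ and $D=(2-\theta)|\log\e|$. The symbol $\lesssim$ now allows a factor $\e^{-C'\theta}$. Put $\bar p=\min(p,2)$. Let $t(x)$ be the distance from $x$ to the nearest peak, and let $T=e^{-\max(t,D-t)}$. At each point, the sum of all the $Q_j$ except the nearest one is $\lesssim T$. For $a,b\ge0$ with $a+b>0$,
\begin{equation}\label{T}
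\sup e^{-at}T^b+\int e^{-at}T^b\lesssim\e^{\,b+\min(a,b)} .
\end{equation}
Define the weights as before. Then \eqref{S} and the first estimate in \eqref{U} hold with $\e$ in place of $\ell^{-\alpha}$, and $U\le C\nu e^{-|x|/2}$ for $|x|\ge2\rho$. So Lemma \ref{linear} holds with the same proof. By \eqref{T}, $\|\mathcal E\|_*\lesssim\e^{\bar p}$. Steps 1 and 2 of Proposition \ref{red} therefore apply, with $\e^{\bar p}$ in \eqref{phi} and \eqref{Fc}.

In \eqref{force}, the left side is $-\nabla_{\xi_i}F$ up to $\lesssim\e^{2\bar p}$, and the potential term is $a_2\e^2\Lambda\xi_i$ up to $\lesssim\e^3$. In the Voronoi cell of $\xi_i$,
\[
\cR\,\nabla Q_i\lesssim e^{-(\bar p-1)t}(T+\e^{\bar p})^2 .
\]
In the cell of $\xi_j$, $j\ne i$,
\[
(\cR-Q_j^p)\nabla Q_i\lesssim\big(e^{-(p-1)t}(T+\e^{\bar p})+\e^{p\bar p}+e^{-t}T^{p-1}\big)T .
\]
Outside the cell of $\xi_j$ we have $Q_j^p\nabla Q_i\lesssim e^{-t}T^p$. By \eqref{T}, with $\Gamma=Q*Q^p$,
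\[
\int\cR\,\nabla Q_i-\sum_{j\ne i}\nabla\Gamma(\xi_j-\xi_i)\lesssim\e^{1+\bar p}.
\]
The function $(1-\Delta)\Gamma=Q^p*Q^p$ is positive, radial and $O(e^{-(1+2\delta)|x|})$. Variation of constants gives $\nabla\Gamma=a_2a_3\nabla Y+O(e^{-(1+\delta)|x|})$ with $a_3>0$. Hence, for small $\theta$, the gradient of $-F/(a_2\e^2)$ in each $\xi_i$ differs by $O(\e^\delta)$ from that of
\begin{equation}\label{W1}
\frac12\sum_i\Lambda\xi_i\cdot\xi_i+a_3\e^{-2}\sum_{i<j}Y(\xi_i-\xi_j).
\end{equation}

\subsection{One ring}

Let $k=\lfloor\e^{-\theta/3}\rfloor$, $n\in[k,2k]$ and $h=2\pi/n$. Put $\Psi(r)=-a_3Y'(r)$, and define $d=d_n$ and $R_n$ by
\[
\Psi(d)=\e^2d\,h^{-2},\qquad R_n=d/h .
\]
Then $d=2|\log\e|-2\log k+O(\log|\log\e|)$ and $|d_n-d_{n'}|\le C|n-n'|/k$. For $\xi=R_ny$, keep only adjacent pairs in \eqref{W1}. The result is $R_n^2h^{-1}W_n(y)$, where now
\[
W_n(y)=h\sum_i\Big(\frac12\Lambda y_i\cdot y_i+\varphi(|D_1y_i|)\Big),\qquad\varphi'(r)=-\frac{\Psi(dr)}{\Psi(d)} .
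\]
The corresponding differential system is
\[
\dot x=g_d(|w|)\frac w{|w|},\qquad\dot w=-\Lambda x,\qquad\text{where }\ \Psi(d\,g_d(t))=t\,\Psi(d).
\]
The Bessel asymptotics of $Y$ show that $g_d-1$ and $\partial_dg_d$ are $O(1/d)$ in $C^3_{\rm loc}(0,\infty)$. Apply the implicit function theorem, using the last assertion of Proposition \ref{nondeg} with $\gamma=1$. We obtain solutions $x_d\to x$ with the same symmetries and with $|\partial_dx_d|\le C/d$. They are strictly convex, and they are circles if $\lambda_1=\lambda_2$. Their orbits $\cM_n$ have the same dimension as $\cM$, and the tangent spaces converge to those of $\cM$.

We check Lemma \ref{ring} with $\cM_n$ in place of $\cM$. Where $r=1+O(1/d)$, we have $\varphi''\asymp d$ and $\varphi'''=O(d^2)$. So (i) holds with $Cdh$. Part (ii) holds with $Cd^2h^{-1/2}$, for $\|\eta\|\le h^{1/2}/d$.

For (iii), let $\eta\in E_z$ be an eigenvector whose eigenvalue $\lambda$ tends to $0$ as $\e\to0$. Let $B_i$ now denote the Hessian of $\varphi(|\cdot|)$ at $D_1z_i$, and put $q_i=(\lambda-B_i)D_1\eta_i$. For some $v\in T_z\cM_n$,
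\[
D_1\eta_i=(\lambda-B_i)^{-1}q_i,\qquad\frac{q_i-q_{i-1}}h=-(\Lambda-\lambda)\eta_i+v_i .
\]
The tangential eigenvalue of $B_i$ tends to infinity, and the normal ones tend to $-|w|$. So $(\lambda-B_i)^{-1}$ converges to the matrix $A$ in \eqref{lin}. Normalize so that $\max|\eta_i|+\max|q_i|+\max|v|=1$. A subsequence converges uniformly to a nonzero periodic triple with
\[
\dot\eta=Aq,\qquad\dot q=-\Lambda\eta+v,\qquad v\in T_z\cM,\qquad\eta\perp T_z\cM .
\]
If $(v,q_v)$ solves \eqref{lin}, then $(q\cdot v-\eta\cdot q_v)^{\displaystyle\cdot}=|v|^2$. Hence $v=0$. Proposition \ref{nondeg} then gives $\eta=q=0$, a contradiction.

\subsection{Proof of Theorem \ref{th2}}

Define $M$ and $\cA$ as in Section 3, with $\alpha=N+2$, and put $R=k|\log\e|$. For distinct $n,n'\in\cA$,
\[
|R_n-R_{n'}|\ge cR\frac{|n-n'|}k,\qquad|x_{d_n}-x_{d_{n'}}|\le\frac Cd\,\frac{|n-n'|}k .
\]
Apply the function $\Theta$ associated with $x_{d_n}$ to both rings. It shows that, in the block $\cB$ over $\prod_{n\in\cA}\cM_n$, different rings are again at least $cR/M$ apart. Adjacent peaks on the ring $n$ are at distance $d_n+O(1)$, and all other pairs are at distance at least $3|\log\e|$. So the configurations \eqref{conf} lie in $\Omega$.

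The nonadjacent pairs in \eqref{W1} exert a force at most $Ck^2\e$ on each peak. Together with the error $O(\e^\delta)$ from Section 5.1, this is less than $R/k$. Since $d=O(\log k)$, the extra powers of $d$ in (i) and (ii) do not affect the inequality $df(X_0)>0$ on $\partial\cB$. The proof of Proposition \ref{many} thus gives a critical point of $F$ for every $\cA$. The resulting $2^M-1$ solutions are distinguished as in Section 4.3. \qed

\begin{thebibliography}{99}

\bibitem{ADP} X. An, L. Duan, Y. Peng, Semi-classical analysis for fractional Schr\"odinger equations with fast decaying potentials, arXiv:1907.03908.

\bibitem{APX} X. An, S. Peng, C. Xie, Semi-classical solutions for fractional Schr\"odinger equations with potential vanishing at infinity, arXiv:1711.10655.

\bibitem{AWZ} W. Ao, J. Wei, J. Zeng, An optimal bound on the number of interior spike solutions for the Lin--Ni--Takagi problem, J. Funct. Anal. 265 (2013).

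\bibitem{Ch} G. Chen, Multiple semiclassical standing waves for fractional nonlinear Schr\"odinger equations, Nonlinearity 28 (2015).

\bibitem{CL} S. Cingolani, M. Lazzo, Multiple semiclassical standing waves for a class of nonlinear Schr\"odinger equations, Topol. Methods Nonlinear Anal. 10 (1997).

\bibitem{CoL} E. A. Coddington, N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{CZ} C. Conley, E. Zehnder, The Birkhoff--Lewis fixed point theorem and a conjecture of V. I. Arnold, Invent. Math. 73 (1983).

\bibitem{DDW} J. D\'avila, M. del Pino, J. Wei, Concentrating standing waves for the fractional nonlinear Schr\"odinger equation, J. Differential Equations 256 (2014).

\bibitem{DF} M. del Pino, P. Felmer, Local mountain passes for semilinear elliptic problems in unbounded domains, Calc. Var. Partial Differential Equations 4 (1996).

\bibitem{DWY} M. del Pino, J. Wei, W. Yao, Infinitely many positive solutions of nonlinear Schr\"odinger equations with non-symmetric potentials, arXiv:1309.7196.

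\bibitem{DFGX} Y. Deng, B. Feng, Q. Guo, H. Xie, Morse index, Leray--Schauder degree and local uniqueness for multi-peak concentrating solutions of a fractional Schr\"odinger equation, arXiv:2608.04380.

\bibitem{DPY} Y. Deng, S. Peng, X. Yang, Existence and decays of solutions for fractional Schr\"odinger equations with general potentials, Calc. Var. Partial Differential Equations 63 (2024), 128.

\bibitem{FW} A. Floer, A. Weinstein, Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential, J. Funct. Anal. 69 (1986).

\bibitem{FLS} R. L. Frank, E. Lenzmann, L. Silvestre, Uniqueness of radial solutions for the fractional Laplacian, Comm. Pure Appl. Math. 69 (2016).

\bibitem{HLWW} R. He, X. Liu, Q. Wang, Y. Wu, Infinitely many nonradial positive solutions for two-coupled nonlinear Schr\"odinger equations in $\R^N$ without symmetry, arXiv:2611.07359.

\bibitem{KW} X. Kang, J. Wei, On interacting bumps of semi-classical states of nonlinear Schr\"odinger equations, Adv. Differential Equations 5 (2000).

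\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989).

\bibitem{La} N. Laskin, Fractional Schr\"odinger equation, Phys. Rev. E 66 (2002), 056108.

\bibitem{LNW} F.-H. Lin, W.-M. Ni, J. Wei, On the number of interior peak solutions for a singularly perturbed Neumann problem, Comm. Pure Appl. Math. 60 (2007).

\bibitem{MS} R. Moeckel, C. Sim\'o, Bifurcation of spatial central configurations from planar ones, SIAM J. Math. Anal. 26 (1995).

\bibitem{WY} J. Wei, S. Yan, Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$, Calc. Var. Partial Differential Equations 37 (2010).

\end{thebibliography}

\end{document}
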